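\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\bm Q}\newcommand{\A}{\bm A}\newcommand{\e}{\bm e}
\newcommand{\f}{\bm f}\newcommand{\h}{\bm h}\newcommand{\vv}{\bm v}
\newcommand{\uu}{\bm u}\newcommand{\w}{\bm w}\newcommand{\y}{\bm y}
\newcommand{\bpi}{\bm\pi}\newcommand{\bnu}{\bm\nu}\newcommand{\bet}{\bm\eta}
\newcommand{\bxi}{\bm\xi}\newcommand{\bpsi}{\bm\psi}
\newcommand{\bbF}{\mathbb F}\newcommand{\bbL}{\mathbb L}
\newcommand{\bbS}{\mathbb S}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calS}{\mathcal S}\newcommand{\calV}{\mathcal V}
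\newcommand{\EE}{\mathsf E}\newcommand{\PP}{\mathsf P}
\newcommand{\ii}{\mathrm i}\newcommand{\rme}{\mathrm e}\newcommand{\rmd}{\mathrm d}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}

\title{Ergodicity, tail asymptotics and truncation error bounds for\\ block-structured Markov chains with rational rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies continuous-time block-structured Markov chains with finitely many phases, bounded level jumps, and rates that are rational functions of the level. Truncation error bounds for such chains presuppose ergodicity and a solution of a drift condition, both of which are left to the user. We show that the rates suffice, under no assumption other than irreducibility. We first prove that every ergodic chain of this class has a Lyapunov function in closed form. We then obtain the exact tail asymptotics of the stationary distribution and a closed-form criterion for transience. It follows that explosion, recurrence, ergodicity and strong ergodicity are decidable in polynomial time, and that exponential ergodicity is decidable. Finally, we derive truncation error bounds that are computed from the rates alone and stay within a constant factor of the true error.
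\end{abstract}

\section{Introduction}

Consider a continuous-time Markov chain $\{(X(t),J(t));t\ge0\}$ on $\bbF=\bbZ_+\times\bbS$, where $\bbS=\{1,\dots,m\}$. We call $X(t)$ the level and $J(t)$ the phase, and write $\bbL_k=\{k\}\times\bbS$ and $\bbF_n=\bigcup_{k\le n}\bbL_k$. The chain is the minimal one associated with a conservative generator
\[
\Q=(q(x;x'))_{x,x'\in\bbF}=
\begin{pmatrix}
\A_0(0)&\A_0(1)&&\\
\A_1(-1)&\A_1(0)&\A_1(1)&\\
&\A_2(-1)&\A_2(0)&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\]
It is thus a level-dependent quasi-birth-and-death process (LD-QBD). The following assumption is in force in all sections.

\begin{assumpt}\label{ass}
The generator $\Q$ is irreducible and its entries are rational numbers. For some $k_0$ and all $k\ge k_0$, we have $\A_k(t)=\bm P_t(k)/D(k)$, $t=-1,0,1$, where $D$ and the entries of $\bm P_t$ are integer polynomials of degree at most $d$, with $d\ge1$.
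\end{assumpt}

Chains with bounded level jumps take this form after consecutive levels are merged. The class contains the Markovian multiserver queues with retrials, impatience or rational balking probabilities. It also contains mass-action reaction networks in which only one species is unbounded.

Let $\e$ be the column vector of ones. We call a column vector $\f\ge\e$ a \emph{rational weight} if its entries are rational numbers and each $f(k,i)$ is, for $k\ge k_0$, a ratio of integer polynomials of degree at most $d$ (enlarge $k_0$ and $d$ if necessary). The input of our algorithms lists, in binary, all coefficients of these polynomials and the data of the levels below $k_0$.

When $\Q$ is ergodic, its stationary distribution vector $\bpi$ is usually approximated by truncation. Masuyama~\cite{Masu17} bounded the error of the last-column-block-augmented truncation by means of the following condition.

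\begin{cond}[$\f$-modulated drift condition]\label{cond}
For some $b>0$, $K\in\bbZ_+$ and $\vv\ge\bm0$, we have $\Q\vv\le-\f+b\bm1_{\bbF_K}$.
\end{cond}

Later bounds, such as those of Liu and Li~\cite{LiuLi} and Glynn and Zheng~\cite{GZ}, also start from a Lyapunov function $\vv$; see the review by Kuntz et al.~\cite{Kuntz}. This function is found model by model, as for the M/M/$s$ retrial queue in \cite{Masu17}, or by trying candidates \cite{SHZ}. Hence the bounds become computable only after the user has settled whether the chain is ergodic and has solved the drift inequality.

For level-independent blocks, ergodicity is decided by Neuts' mean drift condition \cite{Neuts}. For level-dependent blocks there are several partial answers. Klimenok and Dudin~\cite{KD} and Cordeiro et al.~\cite{CKO} gave drift conditions based on the limits of the blocks of the jump chain. Such limits do not determine the answer when the limiting drift is zero, or when the phase changes more and more rarely as the level grows. Georgiou and Wade~\cite{GW} and Lo and Wade~\cite{LW} classified the zero-drift case, for rates that need not be rational, under the assumption that the limiting phase process is irreducible. Xu et al.~\cite{XHW1} classified chains with polynomial rates and a single phase, and named block-structured generators as a direction for extension. Finkel et al.~\cite{FHY} gave decision procedures for polynomial weights when the phase is an autonomous irreducible chain. Tail asymptotics are likewise available for a single phase \cite{XHW2} and for particular models such as retrial queues \cite{LZ}.

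The main contribution of this paper is a solution of these problems for the whole class, including all critical and reducible cases.

\begin{thm}\label{main}
Let Assumption~\ref{ass} hold and let $\f$ be a rational weight.
\begin{enumerate}
\item One can decide in polynomial time whether $\Q$ is explosive, transient, null recurrent, ergodic or strongly ergodic, and, in the ergodic case, whether $\bpi\f<\infty$.
\item If $\Q$ is ergodic and $\bpi\f<\infty$, then a closed-form solution $(b,K,\vv)$ of Condition~\ref{cond} can be computed in polynomial time.
\item Exponential ergodicity is decidable.
\item If $\Q$ is ergodic, then for each phase $i$,
\[
\pi(k,i)\sim c_i(k)\,(k!)^{\gamma_i}z_i^k\,\rme^{g_i(k)}\,k^{\alpha_i}(\log k)^{b_i}\qquad(k\to\infty),
\]
where $c_i$ is positive and periodic, and $g_i$ is a finite linear combination of powers $k^s$ with rational $s\in(0,1)$. The data $\gamma_i,z_i,g_i,\alpha_i,b_i$ can be computed exactly.
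\item If $\Q$ is ergodic and $\bpi\f<\infty$, then one can compute, for all $n$ beyond a computable level, a probability vector $\bpi_n$ on $\bbF_n$ and a number $E(n)\to0$ such that
\[
|\bpi-\bpi_n|\,\f\le E(n)\le C\,|\bpi-\bpi_n|\,\f ,
\]
where $C$ does not depend on $n$.
\end{enumerate}
\end{thm}

Some restriction of this kind is necessary. Recurrence is undecidable for birth-and-death chains with computable rates \cite{FHY}, and stability is undecidable for homogeneous walks with several unbounded coordinates \cite{Gam}. We claim no polynomial running time in (iii)--(v).

Our starting point is that mean hitting times and invariant measures satisfy linear recurrences with polynomial coefficients. The classical theory of such recurrences lists the possible asymptotic forms of a solution. It does not say which of them a given solution has, because that depends on whether certain connection constants vanish. We avoid these constants by using the fact that the solutions of probabilistic interest are nonnegative and minimal.

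The remainder of the paper has six sections and an appendix. Section~\ref{s2} introduces expansions and formal solutions. Section~\ref{s3} solves the drift condition. Section~\ref{s4} treats tail asymptotics and transience. Section~\ref{s5} gives the decision procedure, Section~\ref{s6} the error bounds, and Section~\ref{s7} two examples.

\section{Expansions and Formal Solutions}\label{s2}

Inequalities and the symbols $O,o$ apply to vectors phase by phase, as $k\to\infty$. ``On high levels'' means for all sufficiently large $k$. We write $i\to j$ if, for some $t$, the off-diagonal rate $q(k,i;k+t,j)$ is a nonzero rational function of $k$. For $U\subseteq\bbS$, the restriction of $\Q$ to the phases in $U$ is $\Q_U$. The first hitting time of $\bbL_k$ is $\tau_k$, and that of the state $x_0=(0,1)$ is $\tau$. Integrals along paths stop at explosion.

By irreducibility, every finite principal submatrix of $-\Q$ has a nonnegative inverse.

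\subsection{Asymptotic expansions}

A \emph{frequency} is a function $\omega(k)=\theta_0\log k+\sum_s\theta_sk^s$, where the sum is over finitely many rational $s\in(0,1]$, the coefficients are real, and $\theta_1$ is taken modulo $2\pi$. For $\omega\ne0$, the sums $\sum_{k\le n}\rme^{\ii\omega(k)}/k$ are bounded. If $\theta_1\ne0$, this follows by summation by parts. If $\theta_1=0$, compare the sum with an integral and integrate by parts, noting that $x\omega'(x)$ is eventually monotone and bounded away from zero. Hence a finite \emph{trigonometric sum} $T=\sum_\omega c_\omega\rme^{\ii\omega}$ satisfies
\begin{equation}\label{mean}
\frac1{\log n}\sum_{k\le n}\frac{T(k)}k\to c_0,\qquad
\frac1{\log n}\sum_{k\le n}\frac{|T(k)|^2}k\to\sum_\omega|c_\omega|^2 .
\end{equation}

A \emph{scale} is a function $\Lambda(k)=(k!)^\gamma z^k\exp(\sum_sc_sk^s)$, where $\gamma,c_s$ are real, $z>0$, and the sum is over finitely many rational $s\in(0,1)$. Scales are totally ordered by growth. If $\Lambda<\Lambda'$, then $\Lambda/\Lambda'$ decays faster than any power of $k$. Let $H=H_k=\sum_{j=1}^k1/j$. A \emph{monomial} is a function $\Lambda k^\alpha H^b$ with $\alpha\in\mathbb R$ and $b\in\bbZ_+$.

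A sequence $y$ has the \emph{expansion}
\begin{equation}\label{exp}
\Lambda(k)\sum_{\alpha,b}T_{\alpha,b}(k)\,k^\alpha H_k^b
\end{equation}
\emph{at scale $\Lambda$} if the $T_{\alpha,b}$ are trigonometric sums and, for every $A$, the terms with $\alpha\ge-A$ are finite in number and sum to $y+o(\Lambda k^{-A})$. The expansion is unique by (\ref{mean}). At any larger scale, $y$ has the zero expansion. The terms of frequency $\omega$ form the \emph{$\omega$-part} of $y$. The $0$-part is called the \emph{smooth part} and is denoted by $\ol y$.

An \emph{operator} is a finite sum $\sum_tr_t(k)\sigma^t$, where the $r_t$ are rational functions and $(\sigma y)(k)=y(k+1)$. Operators act on expansions term by term, with $\sigma H=H+1/(k+1)$. They preserve scales and frequencies, and thus commute with taking $\omega$-parts.

We use the following classical theorem of Birkhoff~\cite{B} and Birkhoff and Trjitzinsky~\cite{BT}. See \cite{Imm,PS} for modern treatments and \cite{Kau} for the algorithm.

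\begin{prop}\label{BT}
Consider a homogeneous linear recurrence of order $\rho$ with polynomial coefficients, the first and last of which are nonzero. It has $\rho$ linearly independent formal solutions of the form
\[
\Lambda(k)\,\rme^{\ii\omega(k)}k^\alpha\sum_{a\ge0}\sum_{b<\rho}c_{a,b}\,k^{-a/\rho!}(\log k)^b .
\]
They are the asymptotic expansions of a basis of the solutions defined for large $k$. For a recurrence over $\mathbb Q$, they can be computed to any order in exact arithmetic with algebraic numbers.
\end{prop}

Since $H_k-\log k$ has an expansion in powers of $1/k$, we may replace $\log k$ by $H_k$. Therefore a solution $y$ that is not eventually zero has a nonzero expansion (\ref{exp}) at exactly one scale, which we call \emph{its} scale. In that expansion $b<\rho$, and the exponents $\alpha$ lie in at most $\rho$ cosets of $\bbZ/\rho!$.

\begin{lem}\label{pos}
Let $y\ge0$ have a nonzero expansion with leading monomial $M$, so that $y=(T+o(1))M$ with $T\ne0$. Then $y=O(M)$, $y\ne o(M)$, and the leading term of $\ol y$ is $cM$ with $c>0$.
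\end{lem}

\begin{proof}
The sum $T$ is real and bounded, and $\liminf T\ge0$. Thus $T^2\le CT+o(1)$ for some $C>0$. By (\ref{mean}), the constant coefficient of $T$ is positive.
\end{proof}

In particular, if $y\ge0$ has an expansion at scale $1$, then $\ol y$ is zero or has a positive leading coefficient, and $y$ is bounded whenever $\ol y$ is.

\subsection{Formal solutions}

Let $\calS$ be the space of real series $\sum c_{\alpha,b}k^\alpha H^b$ having finitely many terms with $\alpha\ge-A$ for each $A$. The degree of a series is its largest exponent $\alpha$, and the degree of a vector is the largest degree of its components. Signs, boundedness and the symbols $O,o$ for series refer to leading terms.

A \emph{truncation} of an element of $\Lambda\calS$ is the function obtained by keeping the terms with $\alpha\ge-A$. If series satisfy an operator identity, then sufficiently deep truncations satisfy it up to $O(\Lambda k^{-A'})$, with $A'$ as large as we wish.

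The next two lemmas are algebraic and are proved in Appendix~\ref{app}. Irreducibility enters only through the nonsingularity of the finite principal submatrices of $\Q$.

\begin{lem}\label{rec}
Let $\lambda$ be zero or a real transcendental number. If $(\Q+\lambda\bm I)\y$ is a rational function of $k$ on high levels, then each $y(\cdot,i)$ eventually satisfies a nontrivial homogeneous recurrence of order at most $2m+3$ with polynomial coefficients. The same holds for a row vector $\bet$ with $\bet\Q=\bm0$ on high levels, and in this case the recurrences can be computed.
\end{lem}

\begin{lem}\label{solve}
Fix $U\subseteq\bbS$ and a scale $\Lambda$. For every $\bm r\in(\Lambda\calS)^U$, the equation $\Q_U\w=\bm r$ has a solution $\w\in(\Lambda\calS)^U$ with $\deg(\w/\Lambda)\le\deg(\bm r/\Lambda)+C$, where $C$ does not depend on $\bm r$. The same is true of the row equation $\w\Q_U=\bm r$. For the column equation with $\Lambda=1$, one may take
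\[
C=L:=8m^2d .
\]
\end{lem}

It follows that residuals of order $k^{-L-1}$ have a bounded total effect.

\begin{lem}\label{small}
For all sufficiently large $K$ and all states $x$ above level $K$,
\[
\EE_x\int_0^{\tau_K}X(t)^{-L-1}\rmd t\le2 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{solve}, $\Q\wh\w=-2k^{-L-1}\e$ has a formal solution of degree at most $-1$. A deep truncation $\w$ satisfies $|\w|\le\e$ and $\Q\w\le-k^{-L-1}\e$ on high levels. Apply Dynkin's formula to $\w$ at time $\tau_K\wedge\tau_n$ and let $n\to\infty$.
\end{proof}

\section{Closed-Form Solutions of the Drift Condition}\label{s3}

In this section $\Q$ is recurrent. For a rational weight $\f$, let
\[
h(x)=\EE_x\int_0^\tau f(X(t),J(t))\,\rmd t .
\]
We use the following standard facts (see \cite[Chapters 5 and 6]{And}). The vector $\h$ is finite if and only if $\Q$ is ergodic and $\bpi\f<\infty$, and then $\Q\h=-\f$ off $x_0$. Strong ergodicity is equivalent to $\sup_x\EE_x\tau<\infty$. Exponential ergodicity is equivalent to the finiteness of all $\EE_x\rme^{\lambda\tau}$ for some $\lambda>0$, and also to Condition~\ref{cond} with $\f=c\vv\ge\e$ for some $c>0$.

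\subsection{General case}

\begin{lem}\label{comp}
If $\uu$ is bounded below and $\Q\uu\le-\f+O(k^{-L-1})$ on high levels, then $\h$ is finite and $\h\le\uu+O(1)$.
\end{lem}

\begin{proof}
For large $K$, Dynkin's formula and Lemma~\ref{small} give $\EE_x\int_0^{\tau_K}f\,\rmd t\le u(x)+C$ above level $K$. Hence the cost between successive visits of the jump chain to $\bbF_K$ has bounded mean. These visits form a finite irreducible chain, so their number before $\tau$ has finite mean. Thus $\h$ is finite, and $h(x)\le u(x)+C+\max_{\bbL_K}h$.
\end{proof}

Put $R=10m^3d$ and
\[
\calV=\operatorname{span}\{k^aH_k^b:\ a\in\bbZ,\ |a|\le R,\ 0\le b\le2m+2\}.
\]
The following theorem shows that this space of polynomial dimension always contains a Lyapunov function, and even the optimal one up to a bounded error.

\begin{thm}\label{drift}
The vector $\h$ is finite if and only if there exists $\vv\in\calV^m$ such that
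\begin{equation}\label{LP1}
\vv\text{ is bounded below},\qquad\deg(\Q\vv+\f)\le-L-2 .
\end{equation}
In that case there are polynomials $p_i$ of degree at most $R$ and constants $c_i$ with
\begin{equation}\label{form}
h(k,i)=p_i(k)+c_i\log k+O(1).
\end{equation}
Furthermore, some solution of (\ref{LP1}) satisfies $\vv=\h+O(1)$, and so does every solution with $\vv=O(\h)$.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma~\ref{comp}. Suppose that $\h$ is finite. It is bounded away from zero above level $0$. By Lemmas~\ref{rec} and \ref{pos}, $h(\cdot,i)$ has a scale $\Lambda_i\ge1$, a leading monomial $M_i$ and a positive smooth part $\ol h_i$. Since $\Q\h\le\bm0$ off $x_0$, every off-diagonal rate satisfies
\[
q(k,i;k+t,j)\,h(k+t,j)\le|q(k,i;k,i)|\,h(k,i).
\]
As $h(\cdot,j)\ne o(M_j)$, we obtain
\begin{equation}\label{harn}
q(k,i;k+t,j)\,M_j(k+t)=O(k^dM_i(k)),\qquad\text{and}\quad\Lambda_j\le\Lambda_i\ \text{ if }i\to j .
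\end{equation}

\emph{Step 1: all $\Lambda_i$ equal $1$, and $\deg\ol\h\le R$.} Suppose not. We construct a nonempty set $U$ of phases with a common scale $\Lambda$, a number $c$, and $\wh\uu\in(\Lambda\calS)^U$ such that:
\begin{itemize}
\item[(a)] $M_i\to\infty$ for $i\in U$, and $i\to j$ never holds with $i\notin U$ and $j\in U$;
\item[(b)] $\wh\uu$ has the same leading terms as $\ol\h_U$, and $\Q_U\wh\uu=-\Lambda k^c\e$;
\item[(c)] $\f$ and the $k^dh(k,j)$ with $j\notin U$ are $o(\Lambda k^c)$.
\end{itemize}

If the largest scale $\Lambda$ exceeds $1$, let $U=\{i:\Lambda_i=\Lambda\}$. Then (a) follows from (\ref{harn}), and (c) holds for every $c$. Taking smooth parts at scale $\Lambda$ in $\Q\h=-\f$ gives $\Q_U\ol\h_U=\bm0$. For $c$ sufficiently negative, Lemma~\ref{solve} provides a correction of lower order that yields (b).

Otherwise all scales are $1$, and the degrees $a_i=\deg\ol h_i\ge0$ have maximum above $R$. The numbers $0,a_1,\dots,a_m$ then leave a gap longer than $10m^2d\ge L+d+1$. Let $a$ be its lower end, $U=\{i:a_i>a\}$ and $c=a+d+1$. Then (c) holds. A nonzero rate has degree at least $-d$, so (\ref{harn}) gives $a_j\le a_i+2d$ if $i\to j$, and (a) follows. Finally, $\Q\ol\h=-\f$ shows that $\deg\Q_U\ol\h_U\le a+d$. Lemma~\ref{solve} thus yields (b) with a correction of degree at most $c+L<\min_{i\in U}a_i$.

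Now let $\uu$ be a deep truncation of $\wh\uu$, and let $\delta>0$. Define $\uu_\delta$ to be $\delta\uu$ on $U$ and $\h$ off $U$. On high levels, $\Q\uu_\delta=-\f$ off $U$ by (a), and $\Q\uu_\delta\le-\f$ on $U$ by (b) and (c). Lemma~\ref{comp} gives $\h_U\le\delta\uu+O(1)$. Since $\delta$ is arbitrary, $h(\cdot,i)=o(M_i)$ for $i\in U$. This contradicts Lemma~\ref{pos}.

\emph{Step 2: if $\wh\y\in\calS^m$, $\wh\y=O(\ol\h)$ and $\Q\wh\y=O(k^{-L-1})$, then $\wh\y$ is bounded.} For small $\delta>0$, both vectors $\ol\h\pm\delta\wh\y$ are positive, and Lemma~\ref{comp} applies to their deep truncations. Taking smooth parts in its conclusion, we get $\ol\h\le\ol\h\pm\delta\wh\y+O(1)$, as required.

\emph{Step 3: conclusion.} The action of $\Q$ preserves exponents modulo $1$ and commutes with $\partial/\partial H$, while $\f$ has integer exponents and is free of $H$. Hence $\Q$ annihilates both $\partial\ol\h/\partial H$ and the sum of the terms of $\ol\h$ with noninteger exponents. By Step 2, both are bounded. Therefore $\ol h_i=p_i(k)+c_iH+O(1)$.

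Let $\vv$ consist of the terms of $\ol\h$ with integer exponents at least $-R$. Then $\vv\in\calV^m$ and $\vv=\ol\h+O(1)$. Also $\deg(\Q\vv+\f)\le d-R-1\le-L-2$, so (\ref{LP1}) holds. By Lemma~\ref{comp}, $\vv+C\e-\h\ge\bm0$ for some $C$. Its smooth part is bounded, so it is bounded by Lemma~\ref{pos}. This proves $\vv=\h+O(1)$ and (\ref{form}). If $\vv'=O(\h)$ is another solution of (\ref{LP1}), then Step 2 applies to $\vv'-\vv$.
\end{proof}

\subsection{Exponentially ergodic case}

Let $\rho=2m+3$. Call $\vv$ \emph{elementary} if $v(k,i)=\Lambda_i(k)y_i(k)$, where the scale $\Lambda_i$ involves only powers $s\in\bbZ/\rho!$, and $y_i$ is an eventually positive sum of at most $\rho^2(\rho!(d+1)+1)$ terms $ck^\alpha H^b$ with $b<\rho$.

\begin{thm}\label{expo}
The generator $\Q$ is exponentially ergodic if and only if there exist $\lambda>0$ and an elementary $\vv$ such that
\begin{equation}\label{E1}
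q(k,i;k+t,j)\,v(k+t,j)=O(k^dv(k,i))\ \text{ for all }i,j,t,\qquad\Q\vv+\lambda\vv=o(\vv).
\end{equation}
This condition is decidable.
\end{thm}

\begin{proof}
If (\ref{E1}) holds, choose $K$ such that $\vv>\bm0$ and $\Q\vv\le-\lambda\vv/2$ from level $K$ on. By recurrence, $v\ge\min_{\bbL_K}v$ there. After we redefine $\vv$ below level $K$ and rescale it, Condition~\ref{cond} holds with $\f=\lambda\vv/2\ge\e$.

Conversely, choose a transcendental $\lambda>0$ for which $y(x)=\EE_x\rme^{\lambda\tau}$ is finite. Then $\y\ge\e$ and $(\Q+\lambda\bm I)\y=\bm0$ off $x_0$. Lemmas~\ref{rec} and \ref{pos} apply, and (\ref{harn}) holds for $\y$ by the same argument as for $\h$. Let $v(\cdot,i)$ consist of the terms of $\ol y_i$ whose exponents are within $d+1$ of the leading one. This vector is elementary by Proposition~\ref{BT}, and (\ref{harn}) gives the first part of (\ref{E1}). Now take smooth parts at scale $\Lambda_i$ in the equation of phase $i$. The omitted terms have relative size $o(k^{-d})$ and thus contribute $o(v(k,i))$. So do the phases of smaller scale. This proves the second part.

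For decidability, fix the number of terms and their powers $b$; there are finitely many choices. The real unknowns are $\lambda$, the parameters of the scales, and the numbers $c$ and $\alpha$. Positivity and the first part of (\ref{E1}) compare leading terms, so they are semialgebraic conditions. Given these, the second part involves, in phase $i$, only the phases with $\Lambda_j=\Lambda_i$. It is unaffected if we expand the rates, $\Lambda_i(k+t)/\Lambda_i(k)$, $(k+t)^\alpha$ and $H_{k+t}$ with relative error $O(k^{-d-1})$.

After division by $\Lambda_i$, we are left with a fixed finite number of terms $c'k^{\alpha'}H^{b'}$. Each $c'$ is a polynomial in the unknowns and $1/z_i$, and each $\alpha'$ is affine in the unknowns. The second part of (\ref{E1}) says that the coefficients of each monomial not smaller than the leading monomial of $y_i$ sum to zero. This is again semialgebraic, so Tarski's procedure \cite{Tar} decides solvability.
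\end{proof}

\section{Tail Asymptotics and Transience}\label{s4}

We no longer assume recurrence. Start the chain at $x_0$, and let $\nu(x)\in(0,\infty)$ be the mean time spent at $x$ before the first return to $x_0$. Then $\bnu\Q$ vanishes off $x_0$ and equals $-\theta$ at $x_0$, where $\theta$ is the probability of no return. In the ergodic case, $\bpi=\bnu/\bnu\e$.

We use the maximum principle: if $\bet\Q\le\bm0$ strictly between levels $l$ and $n$, and $\bet\ge\bm0$ on these two levels, then $\bet\ge\bm0$ between them. Let $\bnu_{l,n}$ solve $\bet\Q=\bm0$ between these levels, with $\bet(l)=\bnu(l)$ and $\bet(n)=\bm0$. It is the part of $\bnu$ contributed by excursions above level $l$ before they reach level $n$. Hence
\begin{equation}\label{min}
\bnu_{l,n}\uparrow\bnu\quad\text{above level $l$, as }n\to\infty.
\end{equation}
Together with the maximum principle, this gives
\begin{equation}\label{dom}
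\bet>\bm0\text{ and }\bet\Q\le\bm0\text{ on high levels}\quad\Longrightarrow\quad\bnu=O(\bet).
\end{equation}

\subsection{Tail asymptotics}

A \emph{formal invariant vector} is a row vector of positive series $\wh\eta_i\in\Lambda_i\calS$ with two properties: $\Lambda_i\le\Lambda_j$ whenever $i\to j$, and $\wh\bet_U\Q_U=\bm0$ for each set $U=\{i:\Lambda_i=\Lambda\}$.

Suppose that $\bet\ge\bm0$ solves $\bet\Q=\bm0$ on high levels and that no component is eventually zero. Then the smooth parts of its components, each at its own scale, form such a vector. Indeed, positivity follows from Lemmas~\ref{rec} and \ref{pos}. The order of the scales follows from $\eta(x)q(x;x')\le\eta(x')|q(x';x')|$, and the equations follow by taking smooth parts.

\begin{lem}\label{slack}
Let $\wh\bet$ be a formal invariant vector. For all large $A$, there are row vectors $\bet^{\rm sup}$ and $\bet^{\rm sub}$, asymptotic to the leading terms of $\wh\bet$, such that
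\[
(\bet^{\rm sup}\Q)(k,i)\sim-\Lambda_i(k)k^{-A},\qquad(\bet^{\rm sub}\Q)(k,i)\sim\Lambda_i(k)k^{-A}.
\]
\end{lem}

\begin{proof}
For each $U=\{i:\Lambda_i=\Lambda\}$, solve $\w\Q_U=\Lambda k^{-A}\e^\top$ by Lemma~\ref{solve}. For large $A$ we have $\w=o(\wh\bet_U)$. Take deep truncations of $\wh\bet_U\mp\w$. Any other phase that feeds into $U$ has a smaller scale, so its contribution is negligible.
\end{proof}

\begin{thm}\label{tail}
There are monomials $M_i$ and positive periodic functions $T_i$ such that
\[
\nu(k,i)=(T_i(k)+o(1))\,M_i(k),\qquad i\in\bbS.
\]
The monomials $M_i$ can be computed from $\Q$.
\end{thm}

\begin{proof}
By Lemmas~\ref{rec} and \ref{pos}, the formula holds with nonzero trigonometric sums $T_i$.

\emph{Step 1: no $T_i$ vanishes identically on a residue class.} Fix $N\ge1$. Add a label $a\in\bbZ/N\bbZ$ to the phase, and let $(k,i,a)$ jump to $(k+t,j,a+t)$ at rate $q(k,i;k+t,j)$. The new generator is a direct sum of $N$ copies of $\Q$, indexed by $a-k$. Its finite principal submatrices are therefore nonsingular, and Lemmas~\ref{rec}, \ref{solve} and \ref{slack} apply to it.

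The vector $\nu(k,i)1\{k\equiv a\}$ solves its balance equations on high levels. Let $M_{i,a}$ be the leading monomials of this vector, and construct $\bet^{\rm sup}$ from its smooth part. For each $c\in\bbZ/N\bbZ$, the vector $\eta^{\rm sup}(k,i,k+c)$ satisfies the hypothesis of (\ref{dom}). Letting $c$ vary, we obtain $\nu(k,i)=O(M_{i,a}(k))$ for every $a$, and hence $M_i=O(M_{i,a})$. If $T_i$ vanished on the class $a$, then $\nu(k,i)1\{k\equiv a\}$ would be $o(M_{i,a})$, contrary to Lemma~\ref{pos}.

\emph{Step 2: $\liminf T_i>0$.} The frequencies of the $T_i$ generate the direct sum of a finite group and a free abelian group $G$. Choose $N$ such that $\rme^{\ii\omega}=1$ on $N\bbZ$ for every $\omega$ in the finite group. On $N\bbZ$, each $T_i$ agrees with an element of the group algebra $\mathbb C[G]$, which is nonzero by Step 1. This algebra is a ring of Laurent polynomials, so the product $T'$ of these elements is nonzero. The trigonometric sum
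\[
T'(k)1\{k\in N\bbZ\}=\frac1N\sum_{j=0}^{N-1}\rme^{2\pi\ii jk/N}T'(k)
\]
is also nonzero, because the frequencies on the right are distinct.

By (\ref{mean}) and the boundedness of the $T_i$, there are infinitely many levels on which all $T_i$ exceed some $\delta>0$. On these levels, the vector $\bet^{\rm sub}$ constructed from $\ol\bnu$ satisfies $\bet^{\rm sub}\le C\bnu$. The maximum principle extends this inequality to all high levels, which proves the claim.

\emph{Step 3: the $T_i$ are periodic.} Otherwise some frequency $\omega$ of infinite order occurs in one of them. Let $\bet=\bet^{\rm sup}$ be constructed from $\ol\bnu$, and put $\bm s=-\bet\Q$. By Step 2, $\bet=O(\bnu)$. Let $\bxi$ be a deep truncation of the $\omega$-parts of the components of $\bnu$, each at its own scale. Then $\bxi\Q=o(\bm s)$ and
\[
y(k,i):=\xi(k,i)/\eta(k,i)=\beta_i\rme^{\ii\omega(k)}+o(1),
\]
where $\beta_{i_0}\ne0$ for some $i_0$.

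On high levels, consider the reversed chain that jumps from $x$ to $x'$ at rate $\eta(x')q(x';x)/\eta(x)$ and is killed at rate $s(x)/\eta(x)$. Put $y=0$ after killing. The generator of this chain maps $y$ to $(\bxi\Q)/\eta$. Above level $l$, the modulus of this function is at most $\varepsilon_l$ times the killing rate, where $\varepsilon_l\downarrow0$. By the maximum principle, the probability of reaching level $n$ before level $l$ from $x$ is at most $C(\nu(x)-\nu_{l,n}(x))/\eta(x)$, which tends to zero by (\ref{min}). Thus the chain reaches level $l$ or is killed after finitely many jumps.

Start it at $(n,i_0)$. For $l\le n$, let $Z_l$ be the value of $y$ on first reaching level $l$, or zero if killing comes first. Take levels $l_1<\dots<l_J\le n$. By Dynkin's formula, the conditional mean of $Z_{l_j}-Z_{l_{j+1}}$, given the path up to level $l_{j+1}$, has modulus at most $\varepsilon_{l_1}$ times the conditional probability of killing between the two passages. The expectations of these probabilities sum to at most one. Expanding $|Z_{l_j}|^2-|Z_{l_{j+1}}|^2$ and summing, we obtain
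\begin{equation}\label{var}
\sum_{j<J}\EE|Z_{l_j}-Z_{l_{j+1}}|^2\le C,\qquad|\EE Z_{l_j}-y(n,i_0)|\le\varepsilon_{l_1},
\end{equation}
with $C$ independent of $J$ and $n$. Since $y$ is bounded, the second inequality gives a constant $\delta>0$ with $\PP(|Z_{l_j}|\ge\delta)\ge\delta$ whenever $l_1$ is large.

Fix a closed arc of the unit circle that contains no ratio $\beta_i/\beta_{i'}$ with $\beta_{i'}\ne0$. By (\ref{mean}) and Weyl's criterion, $\rme^{\ii\omega(k)}$ visits every arc infinitely often. We can therefore choose the $l_j$ so that every $\rme^{\ii\omega(l_{j+1})-\ii\omega(l_j)}$ lies in the fixed arc. For large $l_1$, the event $|Z_{l_j}|\ge\delta$ then forces $|Z_{l_j}-Z_{l_{j+1}}|\ge\delta'$ for a constant $\delta'>0$. This contradicts (\ref{var}) as $J\to\infty$.

\emph{Step 4: computation.} By Lemma~\ref{slack} and (\ref{dom}), every formal invariant vector has leading monomials at least $M_i$, and $\ol\bnu$ attains these. It thus suffices to minimize over a computable family that contains $\ol\bnu$.

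Each $\ol\nu_i$ is a formal solution of frequency zero of the recurrence in Lemma~\ref{rec}. By Proposition~\ref{BT}, it lies in one of finitely many computable finite-dimensional spaces, one for each scale. For each admissible choice of scales, the equations $\wh\bet_U\Q_U=\bm0$ define a subspace of the product of these spaces. This subspace is computable. Indeed, each component of $\wh\bet_U\Q_U$ satisfies a computable recurrence, by closure under sums and operators \cite{Kau}. A nonzero solution of a recurrence has one of finitely many computable leading monomials (see the end of Appendix~\ref{app}), so only finitely many coefficients must be set to zero.

For the same reason, the vector of leading monomials of $\wh\bet$ has finitely many possible values. Whether a value occurs with positive coefficients is a linear feasibility problem over the real algebraic numbers. The least value that occurs is $(M_i)$.
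\end{proof}

\subsection{A criterion for transience}

The net upward flux of a row vector $\bet$ between levels $k$ and $k+1$ is
\[
\Phi_k(\bet)=\bet(k)\A_k(1)\e-\bet(k+1)\A_{k+1}(-1)\e .
\]

\begin{thm}\label{trans}
The generator $\Q$ is transient if and only if there is a row vector $\bet\in\calV^m$ such that, on high levels,
\begin{equation}\label{LP2}
\bet\ge\bm0,\qquad\bet\Q\ge-O(k^{-3/2}),\qquad\liminf_{k\to\infty}\Phi_k(\bet)\ge1 .
\end{equation}
\end{thm}

\begin{proof}
For a column vector $\bpsi$, put
\[
W_k=\bet(k)\A_k(1)\bpsi(k+1)-\bet(k+1)\A_{k+1}(-1)\bpsi(k).
\]
Then $W_k-W_{k-1}=\bet(k)(\Q\bpsi)(k)-(\bet\Q)(k)\bpsi(k)$. If $\Q\bpsi=\bm0$ strictly between levels $l$ and $n$, it follows that
\begin{equation}\label{green}
W_{n-1}=W_l-\sum_{l<k<n}(\bet\Q)(k)\bpsi(k).
\end{equation}

Suppose that (\ref{LP2}) holds. Fix a large $l$ and take $\psi_n(x)=\PP_x(\tau_n<\tau_l)$. Then $W_{n-1}\ge\Phi_{n-1}(\bet)$, so
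\[
\Phi_{n-1}(\bet)\le\bet(l)\A_l(1)\bpsi_n(l+1)+C\sum_{l<k<n}k^{-3/2}\e^\top\bpsi_n(k).
\]
If $\Q$ were recurrent, $\bpsi_n$ would tend to zero pointwise, and so would the right-hand side by dominated convergence. Hence $\Q$ is transient.

Conversely, let $\Q$ be transient, so that $\Phi_k(\bnu)=\theta>0$ for all $k$. Lemma~\ref{small} gives
\[
\sum_{k>K}k^{-L-1}\bnu(k)\e\le2\bnu(K)\A_K(1)\e .
\]
Thus $\bnu/\theta$ has an expansion at scale $1$, with exponents at most $L+1\le R$. Let $\wh\bnu$ consist of its terms of frequency zero and integer exponent. Then $\wh\bnu\Q=\bm0$ and $\Phi(\wh\bnu)=1$ as formal series.

Some components of $\wh\bnu$ may be negative. Write $\wh\bnu=\wh\bnu^+-\wh\bnu^-$ according to the signs of the components. Since the off-diagonal rates are nonnegative, $\wh\bnu^\pm\Q\ge\bm0$. Keeping the exponents at least $-R$, we obtain $\bet^\pm\in\calV^m$ that satisfy the first two conditions in (\ref{LP2}), with $\Phi_k(\bet^+)-\Phi_k(\bet^-)\to1$. It remains to show that $\liminf_l\Phi_l(\bet^-)\ge0$.

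By Theorem~\ref{tail}, $\bet^-=O(\bnu)$. Apply (\ref{green}) to $\bet^-$ and $\psi_n(x)=\PP_x(\tau_l<\tau_n)$. Now $W_l\le\Phi_l(\bet^-)$, and therefore
\[
\Phi_l(\bet^-)\ge-C\,\bnu(n)\A_n(-1)\bpsi_n(n-1)-C\sum_{k>l}k^{-3/2}.
\]
Applying (\ref{green}) to $\bnu-\bnu_{l,n}$ and the same $\bpsi_n$, we have
\[
\bnu(n)\A_n(-1)\bpsi_n(n-1)=(\bnu-\bnu_{l,n})(l+1)\A_{l+1}(-1)\e,
\]
which tends to zero by (\ref{min}). Letting $n\to\infty$ and then $l\to\infty$ shows that $\bet^+$ satisfies (\ref{LP2}).
\end{proof}

\section{Polynomial-Time Decision Procedure}\label{s5}

This section turns Theorems~\ref{drift} and \ref{trans} into an algorithm. A finite list of numbers is \emph{lexicographically nonnegative} if its first nonzero entry, if any, is positive.

\begin{lem}\label{lex}
Suppose that we are given linear equations and lists of affine forms, all over $\mathbb Q$. In polynomial time, one can find a solution of the equations at which every list is lexicographically nonnegative, or report that none exists.
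\end{lem}

\begin{proof}
Let $\Pi$ be the polyhedron on which the equations hold and the first form of each nonempty list is nonnegative. It contains every point sought. If $\Pi$ is empty, stop. If one of the first forms vanishes on $\Pi$, move it from its list to the equations and repeat. Otherwise each first form is positive at some point of $\Pi$, and the average of these points is a solution (if all lists are empty, any point of $\Pi$ is). This requires polynomially many linear programs, whose coefficients are taken from the input.
\end{proof}

Take the coefficients of $\vv$ or $\bet\in\calV^m$ as unknowns. There are $m(2R+1)(2m+3)$ of them. The coefficients of $\Q\vv+\f$, $\bet\Q$ and $\Phi(\bet)$, down to degree $-L-1$, are affine forms in these unknowns. They are computed in polynomial time by arithmetic with truncated power series.

List the coefficients of each component in decreasing order of their monomials. Condition (\ref{LP1}) consists of linear equations and the lexicographic nonnegativity of the unbounded terms of each $v(\cdot,i)$. Condition (\ref{LP2}) is the lexicographic nonnegativity of each $\eta(\cdot,i)$, of the terms of degree at least $-1$ in each component of $\bet\Q$, and of the terms of degree at least $0$ in $\Phi(\bet)-1$. Lemma~\ref{lex} therefore applies to both, and we arrive at the following procedure.

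\begin{enumerate}
\item Test (\ref{LP2}). The chain is transient if it is solvable, and recurrent otherwise.

\item To test for explosion, add a phase $*$. Let each $(k,i)$ jump to $(k,*)$, each $(k,*)$ with $k\ge1$ to $(k-1,*)$, and $(0,*)$ to $x_0$, all at rate one. Apply (i) to this generator. It is transient exactly when $\Q$ is explosive. Indeed, the new chain returns to $x_0$ unless it explodes before entering phase $*$, and this event has positive probability exactly when $\Q$ is explosive.

\item If $\Q$ is recurrent, test (\ref{LP1}) with $\f=\e$. The chain is ergodic if it is solvable, and null recurrent otherwise. The same test with a general $\f$ decides whether $\bpi\f<\infty$.

\item If (\ref{LP1}) is solvable, find for each phase the longest initial run of zeros that the list of unbounded terms can have. Every solution satisfies $\vv\ge\h-O(1)$ by Lemma~\ref{comp}, so a solution with $\vv=\h+O(1)$ attains all these lengths at once. Impose all these zeros and solve again. The result is $O(\h)$, and thus $\vv=\h+O(1)$ by Theorem~\ref{drift}. For $\f=\e$, it is bounded exactly when $\Q$ is strongly ergodic.

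\item Find $K$ and $C$ such that $\Q\vv\le-\f/2$ and $\vv\ge-C\e$ from level $K$ on. The vector equal to $2(\vv+C\e)$ on these levels, and to zero below, satisfies Condition~\ref{cond} for a suitable $b$.
\end{enumerate}

In step (v), each component of $\Q\vv+\f$ is an explicit element of $\mathbb Q(k)[H]$ of negative degree, and the unbounded part of $\vv$ has the form (\ref{form}). Bounding coefficients by their absolute values and using $H_k\le1+\log k$, we obtain $K$, $C$ and $b$ of polynomial bit length in polynomial time.

This proves parts (i) and (ii) of Theorem~\ref{main}. Part (iii) follows from step (i) and Theorem~\ref{expo}, and part (iv) from Theorem~\ref{tail}.

\section{Error Bounds for Truncations}\label{s6}

Let $\Q$ be ergodic with $\bpi\f<\infty$, and let $\vv$ be the output of step (iv). We first make the relation $\vv=\h+O(1)$ effective.

\begin{lem}\label{const}
One can compute $K$ and $C_0$ such that $|\h-\vv|\le C_0\e$ above level $K$.
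\end{lem}

\begin{proof}
For $\Lambda=1$ the proof of Lemma~\ref{solve} is constructive, so the vector $\w$ in Lemma~\ref{small} can be computed. We can thus find $K\ge1$ and $C_1$ such that Lemma~\ref{small} holds and $|\Q\vv+\f|\le C_1k^{-L-1}\e$ above level $K$. Put $h^K(x)=\EE_x\int_0^{\tau_K}f\,\rmd t$ and $B=\max_{\bbL_K}h$. Then $0\le h-h^K\le B$, so $v-h^K$ is bounded. Dynkin's formula gives
\[
|v-h^K|\le\max_{\bbL_K}|v|+2C_1 .
\]
It remains to bound $B$. By irreducibility, we can find $n>K$ with $\beta:=\min_{x\in\bbL_K}\PP_x(\tau<\tau_n)>0$. The strong Markov property gives
\[
B\le\max_{x\in\bbL_K}\EE_x\int_0^{\tau\wedge\tau_n}f\,\rmd t+\max_{\bbL_n}h^K+(1-\beta)B .
\]
Both $\beta$ and the first term are obtained from finite linear systems, and the second term was bounded above.
\end{proof}

Let $\nu_n(x)$ be the mean time spent at $x$, starting from $x_0$, before the chain returns to $x_0$ or leaves $\bbF_n$. Block elimination computes $\bnu_n$ in $O(nm^3)$ arithmetic operations. Put
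\[
\bpi_n=\frac{\bnu_n}{\bnu_n\e},\qquad\bxi_n=\bnu_n(n)\A_n(1).
\]
Thus $\bpi_n$ is the stationary distribution of the truncation that redirects every jump out of $\bbF_n$ to $x_0$.

\begin{thm}\label{err}
For $n\ge K$, let
\[
E(n)=\frac{1+\bpi_n\f}{\bnu_n\e}\;\bxi_n\,\bigl(\vv(n+1)+C_0\e\bigr).
\]
Then $E(n)\to0$, and $|\bpi-\bpi_n|\,\f\le E(n)\le C\,|\bpi-\bpi_n|\,\f$ with $C$ independent of $n$.
\end{thm}

\begin{rem}
Regenerative bounds of this kind are known when a Lyapunov function is given; see \cite{GZ}. What is new is that $\vv$ is computed and differs from $\h$ by a bounded amount, which yields the second inequality.
\end{rem}

\begin{rem}
For any finitely supported approximation $\bpi'$, the error $|\bpi-\bpi'|\,\f$ is within $E(n)$ of $|\bpi_n-\bpi'|\,\f$. In particular, the error of the last-column-block-augmented truncation in \cite{Masu17} can be computed to any accuracy from the rates alone.
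\end{rem}

\begin{proof}[Proof of Theorem~\ref{err}]
Put $\delta_n(\bm g)=(\bnu-\bnu_n)\bm g/\bnu\e$. Since $\bnu_n\uparrow\bnu$, we have $\delta_n(\e)\le\delta_n(\f)\to0$. The strong Markov property gives $\delta_n(\f)=\bxi_n\h(n+1)/\bnu\e$. Moreover,
\begin{equation}\label{diff}
\bpi-\bpi_n=\frac{\bnu-\bnu_n}{\bnu\e}-\delta_n(\e)\,\bpi_n .
\end{equation}
Hence $|\bpi-\bpi_n|\,\f\le(1+\bpi_n\f)\,\delta_n(\f)\le E(n)$.

The numbers $\bpi_n\f$ and $1/\bnu_n\e$ are bounded, and $\vv+C_0\e\le\h+2C_0\e=O(\h)$. Thus $E(n)=O(\delta_n(\f))$, which tends to zero. Since $\nu_n(x_0)=\nu(x_0)$, evaluating (\ref{diff}) at $x_0$ gives $\pi(x_0)\delta_n(\e)\le|\bpi-\bpi_n|\,\f$. Multiplying (\ref{diff}) by $\f$ then gives
\[
\delta_n(\f)\le\Bigl(1+\frac{\bpi_n\f}{\pi(x_0)}\Bigr)|\bpi-\bpi_n|\,\f .
\]
This proves the theorem, and with it part (v) of Theorem~\ref{main}.
\end{proof}

\section{Examples}\label{s7}

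\subsection{M/M/$s$ retrial queue}

Let $k$ be the orbit size and $i\in\{0,\dots,s\}$ the number of busy servers, and let $x_0$ be the empty state. Let $\lambda$, $\mu$ and $\zeta$ be the (rational) arrival, service and individual retrial rates. The chain is ergodic when $\delta:=s\mu-\lambda>0$ \cite{FT}. Put
\[
u(k,i)=k+i+\frac{s\mu^2}{\zeta\delta}H_{k+i}+\frac{\mu(s-i)(s-i+1)}{2\zeta k}.
\]
Direct calculation shows that $\Q\uu+\delta\e$ is $O(k^{-j})$ for $i<s$ and $O(k^{-j-1})$ for $i=s$, with $j=1$. We can raise $j$ by one by adding suitable multiples of $k^{-j-1}$ in the phases $i<s$, and then a multiple of $(k+i)^{-j}$. All these corrections are bounded. After expansion in $k$, we obtain a solution $\vv=\uu/\delta+O(1)$ of (\ref{LP1}) with $\f=\e$. Since $h(k,i)\ge k/(s\mu)$, we have $\vv=O(\h)$. Theorem~\ref{drift} therefore gives the mean time to empty the system:
\[
h(k,i)=\frac{k}{s\mu-\lambda}+\frac{s\mu^2}{\zeta(s\mu-\lambda)^2}\log k+O(1).
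\]
The logarithm in (\ref{form}) is thus needed even for this basic model.

\subsection{Slowly switching phases}

On high levels, let the level increase at rate one in phase $1$ and decrease at rate one in phase $2$. Let the phase change from $1$ to $2$ at rate $a/k$, and back at rate $a'/k$. The limiting blocks do not depend on $a,a'>0$, and the limiting phase process is reducible.

If $a'>a$, the constant vector $\bet(k)=(a',a)/(a'-a)$ satisfies (\ref{LP2}), and the chain is transient. If $a>a'+1$, then
\[
\vv(k)=\frac{k}{a-a'-1}\,(a+a'+1,\ a+a'-1)^\top
\]
satisfies $\Q\vv=-\e$ on high levels. The rates being bounded, the chain is then ergodic. Hence no criterion based on the limiting blocks can classify this family.

\appendix
\section{Proofs of Lemmas~\ref{rec} and \ref{solve}}\label{app}

We first uncouple the phases by the usual elimination argument for difference operators, keeping track of degrees. Regard $\bm P=D(k)(\Q_U+\lambda\bm I)=\sum_{s=-1}^1\bm C_s(k)\sigma^s$ as a matrix of operators. The finite principal submatrices of $\Q_U+\lambda\bm I$ are nonsingular; for transcendental $\lambda$, this holds because the entries of $\Q$ are rational.

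Let $\bm1_j$ be the $j$th unit column. We claim that, for each $j\in U$, there are a column $\bm B_j$ and a row $\bm B_j'$ of operators, and nonzero scalar operators $\ell_j,\ell_j'$ of order at most $2m+2$, such that
\begin{equation}\label{elim}
\bm P\bm B_j=\bm1_j\ell_j,\qquad\bm B_j'\bm P=\ell_j'\bm1_j^\top .
\end{equation}
All coefficients are polynomials, and those of $\bm B_j$ have degree at most $3m^2d$.

Seek $\bm B_j=\sum_{t=0}^{2m}\sigma^t\bm b_t(k)$. Then $\bm P\bm B_j=\sum_{s,t}\sigma^{s+t}\bm C_s(k-s-t)\bm b_t(k)$. The vanishing of the rows other than $j$ is a homogeneous system of $(|U|-1)(2m+3)\le3m^2$ linear equations, with polynomial coefficients of degree at most $d$. The number of unknowns is $|U|(2m+1)$, which exceeds the number of equations. Cramer's rule gives a nonzero polynomial solution of degree at most $3m^2d$.

Let $\ell_j$ be row $j$ of $\bm P\bm B_j$. If $\ell_j=0$, apply $\bm B_j$ to the indicator of a large integer. The result is a nonzero, finitely supported vector annihilated by $\Q_U+\lambda\bm I$, which is impossible. The same count applies to $\bm B_j'=\sum_{t=0}^{2m}\bm b_t'(k)\sigma^t$. If $\ell_j'=0$, then for large $n$ the row vector equal to $D(n+t)\bm b_t'(n)$ on level $n+t$ gives the same contradiction. This proves (\ref{elim}).

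\begin{proof}[Proof of Lemma~\ref{rec}]
Take $U=\bbS$. By (\ref{elim}), $\ell_j'y(\cdot,j)$ is eventually a rational function $r$. If $r\ne0$, divide by $r$ and apply $\sigma-1$. For a row vector, regard operators as banded matrices acting from the right. Then $\bet\Q=\bm0$ gives $(\eta(\cdot,j)/D)\,\ell_j=0$ on high levels. Clearing denominators completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{solve}]
Let $\ell$ be a nonzero scalar operator of order $\rho$, and put $\Delta=\sigma-1$. Up to a power of $\sigma$ on the left, $\Lambda^{-1}\ell\Lambda=\sum_{t=0}^\rho p_t\Delta^t$, where the $p_t\in\calS$ are free of $H$. Let $\kappa=\max_t(\deg p_t-t)$, and let $c_t$ be the coefficient of $k^{\kappa+t}$ in $p_t$. The indicial polynomial
\[
I(s)=\sum_tc_t\,s(s-1)\cdots(s-t+1)
\]
is nonzero. With $\partial=\partial/\partial H$, we have, for every polynomial $g$,
\begin{equation}\label{ind}
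\sum_tp_t\Delta^t\bigl(k^\alpha g(H)\bigr)=k^{\alpha+\kappa}\bigl(I(\alpha+\partial)g\bigr)(H)+(\text{terms of degree}\le\alpha+\kappa-\varepsilon),
\end{equation}
where $\varepsilon>0$ depends only on $\ell$ and $\Lambda$. The map $I(\alpha+\partial)$ is onto $\mathbb R[H]$. Cancelling terms in decreasing order of degree, we can therefore solve $\ell z=r$ in $\Lambda\calS$ with $\deg(z/\Lambda)\le\deg(r/\Lambda)-\kappa$.

Now solve $\ell_jz_j=Dr_j$ and put $\w=\sum_j\bm B_jz_j$. By (\ref{elim}), $\Q_U\w=\bm r$. The row equation is solved in the same way with $\bm B_j'$ and the transpose of $\ell_j'$. If $\Lambda=1$, the $p_t$ are polynomials, so $\kappa\ge-(2m+2)$. The degree then increases by at most $d+2m+2+3m^2d\le8m^2d$.
\end{proof}

Finally, (\ref{ind}) shows that a nonzero solution of $\ell z=0$ in $\Lambda\calS$ has leading monomial $\Lambda k^\alpha H^b$ with $I(\alpha)=0$ and $b<\rho$. This is the finite list used in Step 4 of the proof of Theorem~\ref{tail}.

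\end{document}
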